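\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SZ}{\mathcal{Z}}
\newcommand{\Hot}{\mathbf{H}}
\newcommand{\DH}{\mathsf{H}}
\newcommand{\IJac}{\mathsf{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
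\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Non-abelian Hodge theory and $\A^1$-homotopy types]{The non-abelian Hodge correspondence and $\A^1$-homotopy types of moduli spaces of Lie algebroid connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex curve of genus $g\geq2$ and let $r$ and $d$ be coprime. We prove that the de Rham and Dolbeault moduli spaces of rank $r$ and degree $d$ are isomorphic in the unstable $\A^1$-homotopy category, by an isomorphism whose topological realisation is the homotopy class of the non-abelian Hodge correspondence. Likewise, for a Lie algebroid $\SL$ on a line bundle $L$ of degree less than $2-2g$, the $\A^1$-homotopy type of the moduli space of $\SL$-connections depends only on $L$. Unlike the motive, it is not determined by $\deg(L)$: in rank two with fixed determinant, it determines $L$ up to countably many choices. For Lie algebroids of higher rank both homotopical and motivic invariance fail, and every projective scheme occurs in the moduli space up to a standard factor.
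\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-abelian Hodge correspondence identifies a moduli space of connections with a moduli space of Higgs bundles. Both are algebraic varieties, but the identification is obtained by solving a partial differential equation, and the two varieties are not isomorphic. A series of works has shown that they nevertheless have the same Hodge structures and the same motives. In this paper we show that the correspondence itself is algebraic up to homotopy: it comes from an isomorphism in the unstable $\A^1$-homotopy category of Morel and Voevodsky \cite{MV99}. We then determine how far this extends to connections over Lie algebroids.

\subsection{On the homotopy type of moduli spaces of Lie algebroid connections}

Throughout, $X$ is a smooth projective complex curve of genus $g\geq2$, with a fixed point $x_0$, and $r\geq 1$ and $d$ are coprime. A Lie algebroid $\SL=(V,[\cdot\,,\cdot],\delta)$ on $X$ consists of a vector bundle, a Lie bracket on its sections and an anchor $\delta:V\to T_X$, related by the Leibniz rule. We write $\SM_\SL(r,d)$ for the moduli space of stable flat $\SL$-connections \cite{Si94,Tor12}. When bracket and anchor vanish, this is the moduli space $\SM^{\Dol}_{V^*}(r,d)$ of $V^*$-twisted Higgs bundles. The classical spaces are $\SM^{\Dol}(r,d)=\SM^{\Dol}_{K_X}(r,d)$ and the moduli space $\SM^{\dR}(r,d)$ of connections with a logarithmic pole of residue $-\frac dr\,\mathrm{Id}$ at $x_0$.

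\begin{theorem}\label{thm:main-intro}
The following hold in the unstable $\A^1$-homotopy category over $\CC$.
\begin{enumerate}
\item There is an isomorphism $\SM^{\dR}(r,d)\simeq\SM^{\Dol}(r,d)$ whose topological realisation is the homotopy class of the non-abelian Hodge homeomorphism.
\item For every Lie algebroid $\SL$ on a line bundle $L$ with $\deg(L)<2-2g$, there is an isomorphism $\SM_\SL(r,d)\simeq\SM^{\Dol}_{L^{-1}}(r,d)$.
\item There are such isomorphisms also between the moduli spaces with fixed determinant.
\item For $r=2$ and fixed determinant, the $\A^1$-homotopy type of the moduli space of $\SL$-connections determines $L$, among line bundles of its degree, up to countably many choices.
\end{enumerate}
\end{theorem}

The $\A^1$-homotopy type of a smooth variety determines its Voevodsky motive, Chow ring, mixed Hodge structure and algebraic $K$-theory. It also determines unstable invariants, such as the $\A^1$-homotopy sheaves and the set of algebraic vector bundles of each given rank on an affine model (Corollary \ref{cor:bundles}).

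\subsection{The classical case and the known motivic correspondences}

The homeomorphism between $\SM^{\dR}(r,d)$ and $\SM^{\Dol}(r,d)$ is due to Hitchin, Donaldson, Corlette and Simpson; see \cite{Hi87,Si92}. The two spaces are the fibres over $1$ and $0$ of the Hodge moduli space of $\lambda$-connections \cite{Si97}. Hausel and Thaddeus \cite{HT03} used this family to identify their mixed Hodge structures. Hoskins and Pepin Lehalleur \cite{HL21} used it to identify their integral Voevodsky motives. For stacks in degree zero, an equality of motivic classes was proved by Fedorov, Soibelman and Soibelman \cite{FSS18}.

Alfaya and Oliveira \cite{AO24}, whose work is our starting point, treated Lie algebroids on a line bundle $L$ with $\deg(L)<2-2g$. They proved that the motive of $\SM_\SL(r,d)$ changes neither with the algebroid structure on $L$ nor with $L$ in a fixed degree. They also expected their results on the Hodge moduli space to extend to polystable $V$ of higher rank and slope less than $2-2g$ \cite[Remark 4.13]{AO24}.

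The arguments of \cite{HL21,AO24} decompose the motive along a Bia{\l}ynicki-Birula stratification. Homotopy purity identifies the successive quotients of such a stratification, but it does not say how the strata are attached. This is why the general homotopical results on $\CC^*$-actions in \cite{We10,To21} involve suspensions. The difficulty is a real one: fibres of a smooth semiprojective family over $\A^1$ always have the same motive, but their inclusions need not be $\A^1$-equivalences (Example \ref{ex:ruled}).

\subsection{Contribution of this paper}

Items (1)--(3) of Theorem \ref{thm:main-intro} follow from a more precise statement (Theorem \ref{thm:main}): the inclusion of each fibre into the Hodge moduli space is an $\A^1$-equivalence over $\Pic^d(X)$. The Hodge moduli space is thus a non-proper analogue of the $\A^1$-$h$-cobordisms of \cite{AM11}.

The proof cuts the Hodge moduli space into affine lines, defined over function fields and transversal to the fibres. We show that a map to a \emph{connected} motivic space extends across such a line in exactly the same ways as it extends across the point where the line meets a fibre. The tool is Gabber's method of moving a section to a relative projective line \cite{CHK97}. A similar configuration of a line and a transversal surface appears in the work of Dubouloz and Fasel \cite{DF18}, where the surface is contractible. Our moduli spaces are not even $\A^1$-connected. What we use instead is that the determinant map is locally constant and has $\A^1$-connected fibres over all fields.

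Item (4) shows that the two invariance results of \cite{AO24} are of different natures. Independence of the algebroid structure holds for homotopy types, while independence of $L$ does not. We detect $L$ by Abel--Jacobi invariants of relations in the cohomology ring, in the spirit of Carlson, Clemens and Morgan \cite{CCM81}. The relations are those found by Hausel and Thaddeus \cite{HT03b}.

Finally, the expectation in higher rank turns out to be false (Theorem \ref{thm:universal} and Corollary \ref{cor:higher}).

\begin{theorem}\label{thm:universal-intro}
Let $Z$ be a non-empty projective scheme, $L$ a line bundle with $\deg(L)\leq-2g$, and $d$ an integer prime to $3$. For some $n$ there is a Lie algebroid $\SL$ on $V=L^{\oplus n}$ such that $\SM_\SL(3,d)$ has an open and closed subscheme isomorphic to $Z\times\Jac(X)\times\A^m$ for some $m$. Moreover, $\SM_\SL(3,d)$ and $\SM^{\Dol}_{V^*}(3,d)$ are not homotopy equivalent and have different $E$-polynomials.
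\end{theorem}

The construction adapts the realisation of projective schemes as moduli spaces of thin representations of a three-vertex quiver, which goes back to Hille and Huisgen-Zimmermann; see \cite{Hil15}.

\subsection{Organization}

Section \ref{sec:hodge} collects the geometry of Hodge moduli spaces. Section \ref{sec:excision} proves the extension property along affine lines, and Section \ref{sec:families} applies it to semiprojective families. Items (1)--(3) of Theorem \ref{thm:main-intro} are proved in Section \ref{sec:proof}, and item (4) in Section \ref{sec:torelli}. Section \ref{sec:higher} deals with higher rank.

\subsection{Open questions}

Item (4) is proved only for $r=2$, where we can use explicit relations. It uses rational coefficients, so it does not decide whether twisting $L$ by a torsion line bundle changes the homotopy type. Also, our method needs smoothness, and it says nothing about the singular moduli spaces with $(r,d)\neq1$.

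\section{Hodge moduli spaces}\label{sec:hodge}

\subsection{The two families}

A \emph{$(\lambda,\SL)$-connection} on a vector bundle $E$ is a $\CC$-linear map $\nabla:E\to E\otimes V^*$ with $\nabla(fs)=f\nabla s+\lambda s\otimes\delta^*(df)$. The stable flat ones form a quasi-projective scheme $\SM^{\Hod}_\SL(r,d)$ with a function $\lambda$, whose fibres over $0$ and $1$ are $\SM^{\Dol}_{V^*}(r,d)$ and $\SM_\SL(r,d)$. The group $\CC^*$ acts by scaling $\nabla$ and $\lambda$, and every orbit has a limit at $0$ \cite[Lemma 4.5]{AO24}.

By a \emph{Hodge family} we mean one of the following varieties $Y$:
\begin{itemize}
\item $\SM^{\Hod}_\SL(r,d)$, where $\SL$ has rank one and degree less than $2-2g$;
\item the moduli space of stable $\lambda$-connections of rank $r$ and degree $d$ with a logarithmic pole of residue $-\lambda\frac dr\,\mathrm{Id}$ at $x_0$, whose fibres over $0$ and $1$ are $\SM^{\Dol}(r,d)$ and $\SM^{\dR}(r,d)$.
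\end{itemize}
In both cases $\lambda:Y\to\A^1$ is smooth and $Y$ is \emph{semiprojective}, that is, limits at $0$ exist and the fixed locus is proper; see \cite[Theorem 1.4]{AO24}, \cite[\S6]{HT03} and \cite[\S4]{HL21}. A subscript $t$ always denotes the fibre $\lambda=t$. We write $N$ for the moduli space of stable vector bundles of rank $r$ and degree $d$. It is smooth, projective and connected, and it carries a universal bundle.

The next lemma is an algebraic form of Hitchin's Morse-theoretic argument \cite{Hi87}.

\begin{lemma}\label{lem:connected}
For every vector bundle $V$, the space $\SM^{\Dol}_{V^*}(r,d)$ is connected. In particular, Hodge families are connected.
\end{lemma}

\begin{proof}
Every point flows to a fixed point. By \cite[\S4]{Si92}, a fixed point has the form $E=E_0\oplus\dots\oplus E_k$, with $\varphi(E_i)\subset E_{i+1}\otimes V^*$ and $E_0,E_k\neq0$. If $k=0$, it lies in $N$.

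If $k>0$, stability gives $\mu(E_k)<\mu(E_0)$, so there is a nonzero class $e\in\Ext^1(E_0,E_k)$. Let $E^\tau$ be obtained from $E$ by replacing $E_0\oplus E_k$ with the extension of class $\tau e$. The field $\varphi$ is induced by a map $E/E_k\to\bigoplus_{i>0}E_i\otimes V^*$. Hence it defines a field on $E^\tau$, still with $\varphi\wedge\varphi=0$.

We have $(E^\tau,z\varphi)\cong(E^{z^{-k}\tau},\varphi)$. So these objects are stable, and for $\tau\neq0$ they form an orbit with limit $(E,\varphi)$ at $\infty$. The orbit is not a point, because $\dim\Hom(E_0,E^\tau)<\dim\Hom(E_0,E)$. The weight of an equivariant ample line bundle changes strictly, and always in the same direction, from the limit at $\infty$ to the limit at $0$. There are finitely many such weights, so repeating this step leads to $N$.
\end{proof}

\subsection{The Bia{\l}ynicki-Birula stratification}

\begin{lemma}\label{lem:BB}
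Let $Y$ be a smooth semiprojective variety, $\lambda:Y\to\A^1$ a smooth function of weight one, and $b:Y\to B$ an invariant morphism.
\begin{enumerate}
\item The attracting set of each fixed component $F$ is, Zariski locally over $F$, of the form $F\times\A^m$, with $\lambda$ as last coordinate.
\item There are open subsets $\emptyset=Y^0\subset\dots\subset Y^n=Y$ such that each $S^i=Y^i\setminus Y^{i-1}$ lies in an affine open subset of $Y^i$ and is isomorphic over $B\times\A^1$ to $T^i\times\A^1$, for a smooth variety $T^i$ mapping to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The attracting sets are smooth over the fixed components, and they are the successive differences of a filtration of $Y$ by open subsets \cite{BB73}, \cite[Appendix A]{HL21}. By Sumihiro's theorem, a point of $F$ has an invariant affine neighbourhood $\Spec R$. After inverting an invariant function, its fixed locus is an arbitrarily small open subset $F'\subset F$.

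The attracting set of $F'$ is the closed subscheme $\Spec R/(R_{<0})$. Its ring is non-negatively graded and smooth over its degree zero part $\SO(F')$. For small $F'$ it is therefore the polynomial ring on any homogeneous lift of a basis of the conormal module of $F'$. Since $d\lambda$ has weight one and vanishes nowhere, $\lambda$ can be taken as one of these generators. This proves (1). For (2), stratify each $F$ by smooth subvarieties, each closed in some such $F'$, and note that $b$ is constant on attracting fibres.
\end{proof}

\subsection{The determinant map}

A \emph{Nisnevich neighbourhood} of a closed subset $C\subset W$ is an \'etale map $W'\to W$ that is an isomorphism over $C$.

\begin{definition}\label{def:locconst}
A smooth morphism $Z\to B$ is \emph{locally constant} if, whenever two maps $b_1,b_2:W\to B$ from a smooth affine variety agree on a closed subvariety $C$, the pull-backs $b_1^*Z$ and $b_2^*Z$ are isomorphic over some affine Nisnevich neighbourhood of $C$.
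\end{definition}

\begin{lemma}\label{lem:det}
Let $Y$ be a Hodge family, $b:Y\to B=\Pic^d(X)$ the determinant, and $U\subset Y$ the open subset where the underlying bundle is stable. Let $t\in\CC$.
\begin{enumerate}
\item The map $(b,\lambda):Y\to B\times\A^1$ is smooth.
\item $Y$ and $Y_t$ are locally constant over $B$.
\item $U\to N$ and $U_t\to N$ are Zariski locally trivial bundles of affine spaces. The subsets $U$ and $U_t$ are dense in every fibre of $Y\to B$ and $Y_t\to B$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be affine and let $a:W\to\Jac(X)$ classify a line bundle $P$ on $X\times W$. The relative Atiyah class of $P$ lies in $H^1(K_X)\otimes\SO(W)$ and is given by the degree. So it vanishes, and $P$ has a relative connection $\nabla_P$. Tensoring with $(P,\lambda\nabla_P)$, through the anchor in the algebroid case, gives an isomorphism
\begin{equation}\label{eq:twist}
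b_1^*Y\cong(b_1+ra)^*Y
\end{equation}
for every $b_1:W\to B$. It preserves $\lambda$ and $U$.

Take $b_1$ constant and $W$ open in $\Jac(X)$. Then \eqref{eq:twist} shows that $(Y,U,\lambda)$ is a product \'etale locally over $B$, which gives (1).

For (2), pull back the \'etale cover $r:\Jac(X)\to\Jac(X)$ along $b_2-b_1$. It has a section over $C$. Remove the rest of the preimage of $C$ by inverting a function, and apply \eqref{eq:twist}.

The set $U$ is the attracting set of the fixed component $N$, so Lemma \ref{lem:BB}(1) gives the first part of (3). By Lemma \ref{lem:connected}, the other attracting sets have positive codimension in $Y$. By Lemma \ref{lem:BB}(1), they meet $Y_t$ in positive codimension. Density in each fibre now follows from the local product structure.
\end{proof}

\section{Motivic spaces and extension across affine lines}\label{sec:excision}

\subsection{Recollections}

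All fields have characteristic zero. For a smooth scheme $S$ over a field, let $\Hot(S)$ be the $\infty$-category of \emph{motivic spaces}, that is, of $\A^1$-invariant Nisnevich sheaves of spaces on smooth $S$-schemes. A smooth $S$-scheme $Z$ defines an object $Z^{\mot}$ with $\Map(Z^{\mot},\SX)=\SX(Z)$. An \emph{$\A^1$-equivalence} is a map that becomes invertible in $\Hot(S)$. Fibres and cartesian squares are meant in the homotopical sense. We use four standard facts.

\begin{itemize}
\item[(M1)] \emph{Continuity and base change} \cite[Appendix A]{Ho15}. A motivic space extends by filtered colimits to essentially smooth schemes, and it remains an $\A^1$-invariant Nisnevich sheaf. For any $f:S'\to S$ we have $f^*(Z^{\mot})=(Z\times_SS')^{\mot}$. For essentially smooth $f$, the functor $f^*$ is restriction.
\item[(M2)] \emph{Excision.} If $W'\to W$ is a Nisnevich neighbourhood of $C$, then
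\[\SX(W)=\SX(W')\times_{\SX(W'\setminus C)}\SX(W\setminus C).\]
\item[(M3)] For an essentially smooth henselian local ring $O$, the map $Z(O)\to\pi_0Z^{\mot}(O)$ is surjective \cite[\S2, Corollary 3.22]{MV99}.
\item[(M4)] \emph{Purity} \cite[\S3, Theorem 2.23]{MV99}. If $H\subset W$ is cut out transversally by $m$ functions, then $W/(W\setminus H)\simeq(S^1\wedge\Gm)^{\wedge m}\wedge H_+$. This is natural for maps transversal to $H$.
\end{itemize}

A section of a pointed motivic space is \emph{trivial} if it is homotopic to the base point. We use (M2) mostly in the following form, which we call \emph{gluing}: a section on $W'$ that is trivial on $W'\setminus C$ comes from a section on $W$ that is trivial on $W\setminus C$.

For a field $k$, we call $\SX\in\Hot(k)$ \emph{connected} if $\SX(k')$ is non-empty and connected for every finitely generated extension $k'/k$. A smooth $k$-variety $Z$ is \emph{$\A^1$-connected} if $Z^{\mot}$ is connected. The next lemma is a standard use of gluing.

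\begin{lemma}\label{lem:dense}
A smooth $k$-variety $Z$ with an $\A^1$-connected dense open subset $U$ is $\A^1$-connected.
\end{lemma}

\begin{proof}
By (M3), $U$ has a $k$-point, which we take as base point. The tautological section $x\in Z^{\mot}(Z)$ is trivial at the generic point. We show that it is trivial at every point $z$, by induction on the codimension.

Let $O$ be a regular one-dimensional quotient of $\SO_{Z,z}$. By induction, $x$ is trivial on its fraction field. The henselisation of $O$ is isomorphic to that of $\A^1_{k(z)}$ at the origin. By gluing, the restriction of $x$ to it comes from a section on $\A^1_{k(z)}$ that is trivial away from the origin. This section is trivial by $\A^1$-invariance. So $x$ is trivial at $z$, and (M3) concludes the proof.
\end{proof}

\subsection{Extension across a line}

Let $\lambda:W\to\A^1$ be smooth, let $S\subset W$ be closed, and fix a value $t$. Consider the square
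\begin{equation}\label{eq:square}
\begin{CD}
\SX(W)@>>>\SX(W\setminus S)\\
@VVV @VVV\\
\SX(W_t)@>>>\SX(W_t\setminus S).
\end{CD}
\end{equation}
For $x\in\SX(W\setminus S)$, let $\Ex(S,x)$ and $\Ex_t(S,x)$ be the fibres of the two rows over $x$ and its restriction. They are the spaces of extensions of $x$ across $S$ and across $S_t$. The square is cartesian if and only if $\Ex(S,x)\to\Ex_t(S,x)$ is an equivalence for all $x$. By (M2), this map is unchanged when $W$ is replaced by a Nisnevich neighbourhood of $S$.

For the rest of this section, $\SX\in\Hot(k)$ is connected, with a chosen base point. The variety $W$ is irreducible and affine, and $\lambda:W\to\A^1_k$ is smooth. The closed curve $C\subset W$ is mapped isomorphically onto $\A^1_k$ by $\lambda$. We denote its ideal by $I$, its codimension by $c$ and its generic point by $\eta$. We fix $x\in\SX(W\setminus C)$.

\begin{lemma}\label{lem:generic}
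Suppose $c\geq1$. There are $z_1,\dots,z_c\in I$ forming a basis of $I/I^2$, and a function $f\notin I$, such that $x$ is trivial on $W[1/z_1f]$.
\end{lemma}

\begin{proof}
Since $\SX$ is connected, $x$ is trivial outside a hypersurface $Z=\{h=0\}$ containing $C$. If $c=1$, take any $z_1$ generating the free module $I/I^2$. Then $\SO_{W,\eta}[1/z_1]$ is the function field, and the claim follows by continuity.

Assume $c\geq2$ and put $\kappa=k(\lambda)$. The generic fibre $W_\kappa$ of $\lambda$ is smooth of dimension $c$, and $\eta$ is a rational point of it. Choose a finite-dimensional subspace $I_0\subset I$ that generates the ideal $I$ and, together with $\lambda$, the algebra $\SO(W)$. A general $p=(z_1,\dots,z_{c-1})\in I_0^{c-1}$ has the following properties.
\begin{itemize}
\item The map $p:Z_\kappa\to\A^{c-1}_\kappa$ is finite, by Noether normalisation.
\item The map $p:W_\kappa\to\A^{c-1}_\kappa$ is smooth along the curve $\Gamma=p^{-1}(0)$. This is Bertini's theorem, since the base scheme of $I_0$ is the reduced point $\eta$.
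\item The $z_i$ are independent in $I/I^2$ at every point of the curve $C$, since dependence occurs in codimension two.
\end{itemize}
The first two conditions hold on a dense open set over $\kappa$. They can be met over $k$, together with the third, because $k$ is infinite. As $\SO(C)=k[\lambda]$ is principal, we can complete $p$ to a basis of $I/I^2$ with some $z_c$.

Let $\Delta$ be the spectrum of the local ring of $\A^{c-1}_\kappa$ at the origin, and let $Z_\Delta\subset W_\Delta$ be the base changes along $p$. The finite subscheme $\{h^2=0\}$ of the smooth curve $\Gamma$ embeds in $\A^1_\kappa$, since $\kappa$ is infinite and perfect. Lift such an embedding to a function $v$ on $W_\kappa$ with $v(\eta)=0$.

The map $(p,v):W_\Delta\to\A^1_\Delta$ is \'etale at the closed points of the semilocal scheme $Z_\Delta$, hence along $Z_\Delta$. By Nakayama's lemma it embeds $Z_\Delta$. The image is finite over $\Delta$, so it is closed in $\PP^1_\Delta$. Therefore some open neighbourhood $W'$ of $Z_\Delta$ in $W_\Delta$ is a Nisnevich neighbourhood of $Z_\Delta$ in $\PP^1_\Delta$.

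By gluing, $x|_{W'\setminus\eta}$ comes from a section $x'$ on $\PP^1_\Delta\setminus\eta$ that is trivial outside $Z_\Delta$. In particular $x'$ is trivial on $\{\infty\}\times\Delta$. By $\A^1$-invariance it is trivial on $(\PP^1\setminus0)\times\Delta$, hence on $\{1\}\times\Delta$. By $\A^1$-invariance again, it is trivial on $\A^1\times\Delta[1/z_1]$. So $x$ is trivial on $W'[1/z_1]$, and hence on $\SO_{W,\eta}[1/z_1]$. Continuity provides $f$.
\end{proof}

\begin{lemma}\label{lem:along}
Suppose $c\geq1$. After replacing $W$ by a Nisnevich neighbourhood of $C$, the map $(\lambda,z):W\to\A^1\times\A^c$ is \'etale, $C=\{z=0\}$, and $x$ is trivial on $W[1/z_1]$.
\end{lemma}

\begin{proof}
The first two properties hold after inverting a function equal to $1$ on $C$. Now let $\Delta$ be the henselisation of $\A^c_k$ at the origin. Base change gives an \'etale map $\phi:W_\Delta\to\A^1_\Delta$ that is an isomorphism on closed fibres.

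The scheme $\{f=0\}\subset W_\Delta$ has finite closed fibre. As $\Delta$ is henselian, it is a disjoint union $Z'\sqcup Z''$, where $Z'$ is finite over $\Delta$ and $Z''$ misses $C$. By Nakayama's lemma, $\phi$ embeds $Z'$ as a closed subscheme. The complement of $Z'$ in $\phi^{-1}\phi(Z')$ is closed and misses $C$. Remove this complement and $Z''$ from $W_\Delta$. We obtain an open set $W'\supset C$ that is a Nisnevich neighbourhood of $Z'$ in $\A^1_\Delta$, and $f$ is invertible on $W'\setminus Z'$.

By Lemma \ref{lem:generic} and gluing, $x|_{W'[1/z_1]}$ comes from a section on $\A^1\times\Delta[1/z_1]$ that is trivial outside $Z'$. Choose $a\in k$ outside the closed fibre of $Z'$. Since $Z'$ is finite over the local scheme $\Delta$, it misses $\{a\}\times\Delta$. The section is therefore trivial by $\A^1$-invariance. So $x$ is trivial on $W'[1/z_1]$, and continuity gives a neighbourhood of finite type.
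\end{proof}

\begin{proposition}\label{prop:line}
For $S=C$ and $t\in k$, the square \eqref{eq:square} is cartesian.
\end{proposition}

\begin{proof}
For $c=0$ this is $\A^1$-invariance. Otherwise apply Lemma \ref{lem:along} to $x$. Put $H=\{z_1=0\}$ and fix a trivialisation of $x$ on $W\setminus H$.

Let $\SZ$ be the motivic space of pointed maps $\Gm\to\SX$. For an open set $W'\supset W\setminus H$, purity identifies the fibre of $\SX(W')\to\SX(W\setminus H)$ over the base point with $\Omega\SZ(H\cap W')$. This is compatible with restriction to $W_t$, which is transversal to $H$. Taking $W'=W$ and $W'=W\setminus C$, we see that $\Ex(C,x)\to\Ex_t(C,x)$ is a map between horizontal fibres of the left square in
\[
\begin{CD}
\Omega\SZ(H)@>>>\Omega\SZ(H\setminus C)@>>>\Map_*\bigl(H/(H\setminus C),\SZ\bigr)\\
@VVV @VVV @VVV\\
\Omega\SZ(H_t)@>>>\Omega\SZ(H_t\setminus C)@>>>\Map_*\bigl(H_t/(H_t\setminus C),\SZ\bigr).
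\end{CD}
\]
Both rows are fibre sequences. By purity for $C\subset H$, the right vertical map is induced by the smash product of $(S^1\wedge\Gm)^{\wedge(c-1)}$ with the $\A^1$-equivalence $(C_t)_+\to C_+$. So it is an equivalence, and the left square is cartesian.
\end{proof}

\section{$\A^1$-homotopy types in smooth semiprojective families}\label{sec:families}

Let $B$ be a smooth complex variety. We call a smooth $B$-variety $Z$ \emph{good} if it is locally constant and, for every finitely generated field $k/\CC$ and every $\beta\in B(k)$, the fibre $Z_\beta$ is $\A^1$-connected over $k$.

\begin{proposition}\label{prop:stratum}
Let $Z$ be good and put $\SX=Z^{\mot}\in\Hot(B)$. Let $W$ be affine and smooth over $B\times\A^1$. Let $S\subset W$ be a closed subvariety isomorphic over $B\times\A^1$ to $T\times\A^1$, with $T$ smooth. Then \eqref{eq:square} is cartesian.
\end{proposition}

\begin{proof}
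For closed $R\subset T$ put $W^R=W\setminus(R\times\A^1)$. Let $P^p$ and $P^p_t$ be the filtered colimits of $\SX(W^R)$ and $\SX(W^R_t)$ over all $R$ of codimension at least $p$. The map $P^p\to P^p_t$ is the right column of \eqref{eq:square} for $p=0$, and the left column for $p>\dim T$. So it suffices to show that each square formed by $P^{p+1}\to P^p$ and $P^{p+1}_t\to P^p_t$ is cartesian.

Filtered colimits commute with fibres. We may therefore fix $R$ and $x\in\SX(W^R)$, and compare the colimits of the spaces $\Ex$ and $\Ex_t$ across $(R\setminus R')\times\A^1$, as $R'\subset R$ grows among closed sets of codimension greater than $p$. For large $R'$, the set $R\setminus R'$ is a disjoint union of smooth irreducible varieties. By (M2), the extension spaces are products over these components. So we may treat a single component $R^\circ$, and take the colimit as it shrinks to its generic point $\Spec k$.

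Shrinking $R^\circ$, we may assume that $S^\circ=R^\circ\times\A^1$ is the intersection of $R\times\A^1$ with a principal open subset $W^\circ\subset W$, and that there is an \'etale map $R^\circ\to\A^e$. Lift this map from $S^\circ$ to $W^\circ$ and form $W^\circ\times_{\A^e}R^\circ$. The diagonal identifies $S^\circ$ with an open and closed part of its preimage. After inverting a function, we obtain an affine Nisnevich neighbourhood $W'$ of $S^\circ$ with a smooth retraction
\[(q,\lambda):W'\longrightarrow R^\circ\times\A^1.\]

The structure map $b:W'\to B$ and the composite of $q$ with $R^\circ\to B$ agree on $S^\circ$. Since $Z$ is locally constant, we may assume that its two pull-backs are isomorphic. Let $W''$ be the generic fibre of $q$. Let $C\cong\A^1_k$ be the generic fibre of $S^\circ$, and let $\beta\in B(k)$ be its image. By continuity, the colimit to be studied is $\Ex(C,x)\to\Ex_t(C,x)$, computed in $W''$.

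This map depends only on the object $b^*\SX\in\Hot(W'')$, since it is obtained by taking sections of that object and of its pull-back to $W''_t$. By (M1),
\[b^*\SX=(b^*Z)^{\mot}\cong(Z_\beta\times_kW'')^{\mot}\]
is the pull-back of the connected motivic space $Z_\beta^{\mot}\in\Hot(k)$. Proposition \ref{prop:line}, applied to the component of $W''$ containing $C$, finishes the proof.
\end{proof}

\begin{theorem}\label{thm:family}
Let $Y$ be a smooth semiprojective variety and let $(b,\lambda):Y\to B\times\A^1$ be smooth, with $b$ invariant and $\lambda$ of weight one. If $Y$ and $Y_t$ are good over $B$, then $Y_t\hookrightarrow Y$ is an $\A^1$-equivalence over $B$, and hence over $\CC$.
\end{theorem}

\begin{proof}
Let $\SX$ be either $Y^{\mot}$ or $Y_t^{\mot}$, and use the filtration of Lemma \ref{lem:BB}(2). By excision and Proposition \ref{prop:stratum}, the square \eqref{eq:square} for $S^i\subset Y^i$ is cartesian. By induction on $i$, the map $\SX(Y^i)\to\SX(Y^i_t)$ is an equivalence. So
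\[\Map(Y^{\mot},\SX)\longrightarrow\Map(Y_t^{\mot},\SX)\]
is an equivalence for both choices of $\SX$. By the Yoneda lemma in the full subcategory on these two objects, $Y_t^{\mot}\to Y^{\mot}$ is invertible. Finally, apply the functor $\Hot(B)\to\Hot(\CC)$ that forgets the map to the smooth variety $B$.
\end{proof}

The corresponding statement for Voevodsky motives needs no goodness hypothesis \cite[Theorem B.1]{HL21}. Here it cannot simply be dropped. The following example is suggested by the study of ruled surfaces in \cite{BS22}.

\begin{example}\label{ex:ruled}
Let $z$ and $\lambda$ be coordinates on $\PP^1\times\A^1$, both of weight one. Blow up $X\times\PP^1\times\A^1$ along $\{x_0\}\times\{z=0\}$, and then along the strict transform of $\{x_0\}\times\{z=\lambda\}$. The result $Y$ is semiprojective and smooth over $\A^1$. Let $O$ be the henselian local ring of $X$ at $x_0$. We count the elements of $\pi_0Y_t^{\mot}(O)$ over the canonical point of $X^{\mot}(O)=X(O)$.

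The fibre of $Y_0\to X$ over $x_0$ has two components of multiplicity one. Every section over $O$ therefore factors through one of two open subsets isomorphic to $\A^1_O$. By (M3), the count is at most two.

For $Y_1$ there are three components of multiplicity one. Consider the motivic space whose value on $T$ is the groupoid of maps $f:T\to X$ together with a line bundle trivialised outside $f^{-1}(x_0)$. Each exceptional curve defines a map from $Y_1$ to this space, which records the order of contact of a section with that curve. So the count is at least three. Hence $Y_0\to Y$ and $Y_1\to Y$ are not both $\A^1$-equivalences.
\end{example}

\section{Proof of the invariance results}\label{sec:proof}

\subsection{The unstable non-abelian Hodge correspondence}

The extension argument in the next lemma is classical. It was used for the stack of vector bundles by Hogadi and Yadav \cite{HY21}.

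\begin{lemma}\label{lem:N}
For every finitely generated field $k/\CC$ and every $\beta\in\Pic^d(X)(k)$, the fibre $N_\beta$ of the determinant is $\A^1$-connected.
\end{lemma}

\begin{proof}
The point $\beta$ is represented by a line bundle $\xi$ on $X_k$. Since $N$ has a universal bundle, the $k'$-points of $N_\beta$ are the stable bundles on $X_{k'}$ with determinant $\xi$. Given such a bundle $E$ and $m\gg0$, any $r-1$ general sections of $E(mx_0)$ give an extension
\[0\to\SO(-mx_0)^{\oplus(r-1)}\to E\to\xi\bigl((r-1)mx_0\bigr)\to0.\]
Applying this over $\bar k$, we see that for large $m$ the stable extensions form a non-empty open subset of an affine space over $k$. So $N_\beta(k)\neq\emptyset$.

Any two $k'$-points come from the same space of extensions. The line joining them gives a rational map $\A^1_{k'}\dashrightarrow N_\beta$, which is a morphism because $N_\beta$ is projective. We conclude by (M3).
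\end{proof}

\begin{theorem}\label{thm:main}
Let $Y$ be a Hodge family. For every $t\in\CC$, the inclusion $Y_t\hookrightarrow Y$ is an $\A^1$-equivalence over $\Pic^d(X)$. Consequently, items {\rm(1)--(3)} of Theorem \ref{thm:main-intro} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:det}(3), each fibre of $Y$ or $Y_t$ over a point $\beta$ has a dense open subset that is $\A^1$-equivalent to $N_\beta$. By Lemmas \ref{lem:N} and \ref{lem:dense}, these fibres are $\A^1$-connected. With Lemma \ref{lem:det}(1) and (2), this verifies the hypotheses of Theorem \ref{thm:family}. We obtain $\A^1$-equivalences $Y_0\to Y\leftarrow Y_1$.

In the classical case, the twistor lines define a continuous map $Y_0\times[0,1]\to Y$ \cite{Si97,HT03}. At time $0$ it is the inclusion, and at time $1$ it is the non-abelian Hodge homeomorphism onto $Y_1$. So this homeomorphism represents the realisation of the zigzag above.

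Finally, fix a line bundle $\xi$ of degree $d$ with a connection $\nabla_\xi$ of the relevant kind. Let $Y'\subset Y$ be the family with determinant $(\xi,\lambda\nabla_\xi)$. Pulling back along $\xi:\Spec\CC\to\Pic^d(X)$ shows that $(Y_\xi)_t\to Y_\xi$ is an $\A^1$-equivalence. Subtracting $\frac1r(\tr\nabla-\lambda\nabla_\xi)$ from $\nabla$ identifies $Y_\xi$, over $\A^1$, with the product of $Y'$ and the vector space $H^0(K_X)$ or $H^0(L^{-1})$. So $Y'_t\to Y'$ is an $\A^1$-equivalence.
\end{proof}

\subsection{Two consequences}

\begin{corollary}\label{cor:bundles}
Let $W^{\dR}$ and $W^{\Dol}$ be affine varieties that are torsors under vector bundles over $\SM^{\dR}(r,d)$ and $\SM^{\Dol}(r,d)$. For every $n$ there is a bijection between the isomorphism classes of algebraic vector bundles of rank $n$ on $W^{\dR}$ and on $W^{\Dol}$. On the underlying topological bundles it is induced by the non-abelian Hodge correspondence.
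\end{corollary}

\begin{proof}
On a smooth affine variety, these classes are the $\A^1$-homotopy classes of maps to $B\mathrm{GL}_n$ \cite{AHW17}. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Let $D\neq0$ be an effective divisor. The $\A^1$-homotopy type of the moduli space of stable meromorphic connections of rank $r$ and degree $d$ with poles bounded by $D$ depends only on the linear equivalence class of $D$.
\end{corollary}

\begin{proof}
This space is $\SM_\SL(r,d)$ for the algebroid $T_X(-D)\subset T_X$.
\end{proof}

\section{Dependence on the twisting line bundle in rank $2$}\label{sec:torelli}

Fix $\ell>2g-2$. For a line bundle $\Lambda$ of degree $\ell$, let $M_\Lambda$ be the moduli space of stable traceless $\Lambda$-twisted Higgs bundles of rank $2$ and determinant $\SO(x_0)$. Any other determinant of odd degree gives an isomorphic space. By Theorem \ref{thm:main}, item (4) of Theorem \ref{thm:main-intro} is a statement about the spaces $M_\Lambda$, with $\Lambda=L^{-1}$.

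\subsection{Relations and their Abel--Jacobi invariants}

Let $\SE$ be a universal bundle on $X\times M_\Lambda$ and put $c=c_1(\SE)^2-4c_2(\SE)$. Write its cohomology class as $\beta+\psi+\alpha[x_0]$, with
\[\beta\in H^4(M_\Lambda),\qquad\psi\in H^1(X)\otimes H^3(M_\Lambda),\qquad\alpha\in H^2(M_\Lambda).\]
All coefficients are rational. Let $\psi_1,\dots,\psi_{2g}$ be the components of $\psi$ in a symplectic basis, and put $\gamma=\sum_{i=1}^g\psi_i\psi_{i+g}$. Let $n=\ell-2g+2$.

Hausel and Thaddeus \cite{HT04,HT03b} proved that the subring of $H^*(M_\Lambda)$ invariant under $\Jac(X)[2]$ is generated by $\alpha$, $\beta$ and the $\psi_i$, and that it equals
\[\bigoplus_{k=0}^g{\textstyle\bigwedge^k_0}(\psi)\otimes\QQ[\alpha,\beta,\gamma]/I^{g-k}_{n+k}.\]
Here $\bigwedge^k_0$ is the primitive exterior power. Among the explicit generators of the ideal $I^g_n$ are the monomials $\beta^s\gamma^u$ with $2s+2u\geq2g-2+n$ and $3s+3u>3g-3+n$.

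It is enough to know this for $\Lambda=K_X(nx_0)$. Indeed, the $M_\Lambda$ form a smooth family over $\Pic^\ell(X)$ whose attracting sets are affine bundles over smooth projective families. So their cohomology rings form a local system.

We need only the following consequence:
\begin{equation}\label{eq:relation}
\beta^s\psi_{i_1}\cdots\psi_{i_j}=0\qquad\text{whenever }2s+j=\ell.
\end{equation}
To see this, decompose $\bigwedge^j$ into the summands $\gamma^u\bigwedge^k_0$ with $k=j-2u$. For $I^{g-k}_{n+k}$, the first inequality above is then an equality, and the second reads $\ell+k>2g-2$.

For a smooth variety $W$, let $\mathsf H^p(W)$ be its absolute Hodge cohomology in degree $2p$ with coefficients in $\QQ(p)$ \cite{Be86}. The kernel of $\mathsf H^p(W)\to H^{2p}(W)$ is
\[\IJac^p(W)=\Ext^1_{\mathrm{MHS}}\bigl(\QQ,H^{2p-1}(W)(p)\bigr).\]
The groups $\mathsf H^p(W)$ form a ring that receives Chern classes. The $\IJac^p(W)$ form an ideal of square zero, on which an element acts through its cohomology class. All of this is functorial for morphisms in $\Hot(\CC)$, because the Hodge complex is an $\A^1$-invariant Nisnevich sheaf of algebras; see \cite{Dr18}.

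Regard $c$ as an element of $\mathsf H^2(X\times M_\Lambda)$ and put
\[b=c|_{x_0},\qquad w=c-b-[x_0]\cdot\mathrm{pr}_*c,\]
where $\mathrm{pr}_*$ is integration over $X$. These classes lift $\beta$ and $\psi$, and $w|_{x_0}=0$. For $2s+j=\ell$, relation \eqref{eq:relation} gives an element
\[R_j=b^s\,w_1\cdots w_j\ \in\ \IJac^{\ell+j}(X^j\times M_\Lambda).\]
From here on, a subscript $i$ denotes pull-back from the $i$-th copy of $X$.

\subsection{A family of extensions}

Let $J=\Jac(X)$, with Poincar\'e bundle $\SA$ trivialised along $x_0$. Put $\vartheta=2c_1(\SA)\in\mathsf H^1(X\times J)$. Choose a nonzero section $\sigma$ of $\Lambda$, with divisor $D$, and put
\[\vartheta_D=\sum_{x\in D}\vartheta|_x\ \in\ \IJac^1(J)=\Pic^0(J)\otimes\QQ.\]
Under the autoduality of $J$, this is $\pm2$ times the class of $\Lambda(-\ell x_0)$.

\begin{lemma}\label{lem:P}
There are a $\PP^{\ell-1}$-bundle $P\to J$, with hyperplane class $h$, and a morphism $e:P\to M_\Lambda$ with the following properties.
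\begin{enumerate}
\item $H^*(P)=H^*(J)[h]/(h^\ell)$, and $e^*$ factors through the projection onto the $J[2]$-invariant cohomology.
\item In cohomology, $e^*\beta=h^2$, $e^*\psi=2h\vartheta$ and $e^*\alpha=-2h+\theta$, where $\theta=\mathrm{pr}_*\vartheta^2$.
\item $e^*R_j=h^{\ell-1}\bigl(Q_j-2^j\vartheta_D\,\vartheta_1\cdots\vartheta_j\bigr)$, with $Q_j\in\IJac^{j+1}(X^j\times J)$ independent of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in J$, consider extensions of twisted Higgs bundles
\[0\to(A,\sigma)\to(E,\varphi)\to(A^{-1}(x_0),-\sigma)\to0.\]
They are classified by the first hypercohomology of $2\sigma:A^2(-x_0)\to A^2(-x_0)\otimes\Lambda$, which is $H^0(D,A^2(-x_0)\otimes\Lambda)$. A non-split extension is stable, since an invariant line subbundle of positive degree would split it. Let $P$ be the bundle of lines in these spaces, and $e$ the classifying map.

The vector bundle defining $P$ has a filtration with quotients $\SA^2|_x$, for $x\in D$. Hence $\prod_{x\in D}(h+\vartheta|_x)=0$. As $\IJac^*$ has square zero,
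\begin{equation}\label{eq:h}
h^\ell=-h^{\ell-1}\vartheta_D\quad\text{in }\mathsf H^\ell(P).
\end{equation}
The map $e$ is equivariant for $J[2]$, which acts on $J$ by translations and so acts trivially on $H^*(P)$. This proves (1).

The universal extension has subbundle $\SA\otimes\SO_P(1)$ and quotient $\SA^{-1}(x_0)$. So $e^*c=(h+\vartheta-[x_0])^2$. It follows that
\[e^*b=h^2,\qquad e^*w=2h\vartheta+q,\qquad q=\vartheta^2-[x_0]\cdot\mathrm{pr}_*\vartheta^2.\]
The class $q$ is independent of $\Lambda$. It lies in $\IJac^2(X\times J)$, because the cohomology class of $\vartheta$ lies in $H^1(X)\otimes H^1(J)$. This gives (2). Finally,
\[e^*R_j=2^jh^\ell\vartheta_1\cdots\vartheta_j+2^{j-1}h^{\ell-1}\sum_iq_i\prod_{m\neq i}\vartheta_m,\]
and (3) follows from \eqref{eq:h}.
\end{proof}

\subsection{Recovering the line bundle}

\begin{theorem}\label{thm:torelli}
Let $\Lambda$ and $\Lambda'$ have degree $\ell>2g-2$. Suppose that an isomorphism $f:M_\Lambda\to M_{\Lambda'}$ in $\Hot(\CC)$ pulls back the cohomology class of $c'$ to that of $c$. Then $\Lambda'\otimes\Lambda^{-1}$ is torsion. Consequently, for a given $\Lambda$ there are only countably many $\Lambda'$ of degree $\ell$ with $M_{\Lambda'}\simeq M_\Lambda$ in $\Hot(\CC)$.
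\end{theorem}

\begin{proof}
Primes denote objects attached to $\Lambda'$. Lemma \ref{lem:P}(1) identifies the Hodge structures $H^*(P)$ and $H^*(P')$, and hence the groups $\IJac^*(X^j\times P)$ and $\IJac^*(X^j\times P')$. By Lemma \ref{lem:P}(2), the maps $e^*f^*$ and $e'^*$ agree on the generators of the invariant cohomology of $M_{\Lambda'}$. The class $R'_j$ is $J[2]$-invariant. So
\begin{equation}\label{eq:compare}
e'^*R'_j-e^*R_j=e^*(f^*R'_j-R_j).
\end{equation}

The differences $f^*b'-b$ and $f^*w'-w$ are cohomologically trivial, and the second vanishes along $x_0$. By Lemma \ref{lem:P}, the images under $e^*$ of $H^1$, $H^2$ and $H^3$ are $0$, $\QQ\,e^*\alpha$ and $hH^1(J)$. Therefore there are $u\in\IJac^1(J)$ and $\zeta\in\IJac^1(X)$ with
\[e^*(f^*b'-b)=hu,\qquad e^*(f^*w'-w)=2\zeta\,(\theta-2h).\]
Expanding the product that defines $R'_j$, the right side of \eqref{eq:compare} becomes
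\[2^jh^{\ell-1}\Bigl(su\,\vartheta_1\cdots\vartheta_j+\theta\sum_i\zeta_i\prod_{m\neq i}\vartheta_m\Bigr).\]
Put $\varepsilon=\vartheta_{D'}-\vartheta_D$. By Lemma \ref{lem:P}(3), whenever $2s+j=\ell$ we obtain
\begin{equation}\label{eq:key}
(\varepsilon+su)\,\vartheta_1\cdots\vartheta_j+\theta\sum_i\zeta_i\prod_{m\neq i}\vartheta_m=0\quad\text{in }\IJac^{j+1}(X^j\times J).
\end{equation}

Identify $H^1(J)$ with $H=H^1(X)$. The classes of $\vartheta$ and $\theta$ are nonzero multiples of the symplectic tensor. The two terms of \eqref{eq:key} are the images of $\varepsilon+su$ and $\zeta$ under two maps
\[A_j,B_j:H\longrightarrow H^{\otimes j}\otimes{\textstyle\bigwedge^{j+1}}H(j).\]
These are $\mathrm{Sp}(H)$-equivariant morphisms of Hodge structures. Contracting with $y_1,\dots,y_j\in H$, they send $y$ to nonzero constant multiples of
\[y\wedge y_1\wedge\dots\wedge y_j\qquad\text{and}\qquad\theta\wedge\sum_i\pm\langle y,y_i\rangle\,y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_j.\]

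Since $g\geq2$, we have $A_j\neq0$ for $j\leq3$ and $B_j\neq0$ for $j=1,2$. For $j=1,2$ we can also choose $y,y_1,\dots,y_j$ independent with all $\langle y,y_i\rangle=0$. Then the first expression is nonzero and the second vanishes. So $A_j$ and $B_j$ are linearly independent, and by Schur's lemma $(A_j,B_j)$ is injective on $H\oplus H$. Injections of polarisable Hodge structures split, so they induce injections on $\Ext^1$.

Take the $j\in\{1,2\}$ with the parity of $\ell$. Equation \eqref{eq:key} gives $\zeta=0$ and $\varepsilon+su=0$. Now take the $j\in\{0,3\}$ with the parity of $\ell$, which is allowed since $\ell\geq3$. It gives $\varepsilon+su=0$ for a different value of $s$. Hence $\varepsilon=0$, which means that $\Lambda'\otimes\Lambda^{-1}$ is torsion.

For the last claim, choose an isomorphism $M_\Lambda\to M_{\Lambda'}$ for each $\Lambda'$ that admits one. The pull-back of $c'$ lies in the countable set $H^4(X\times M_\Lambda,\QQ)$. By the first part, two line bundles giving the same class differ by torsion.
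\end{proof}

This completes the proof of Theorem \ref{thm:main-intro}. In particular, the varieties $M_\Lambda$ with $\deg\Lambda=\ell$, which have a single motive by \cite{AO24}, fall into uncountably many $\A^1$-homotopy types.

\section{Lie algebroids of higher rank}\label{sec:higher}

\subsection{The construction}

Let $Z$ be a non-empty projective scheme. After a Veronese embedding, $Z$ is cut out in the space of lines in $A^*$ by a space of quadrics $I\subset\Sym^2A$, for some vector space $A$. Put $Q=\Sym^2A/I$.

Let $L$ have degree $-\ell\leq-2g$. Then $L^{-1}$ is globally generated, so we may write $L=\SO(-D)\subset\SO$ with $D$ reduced. A pair of generating sections gives a surjection $L^{\oplus2}\to\SO$. Hence there is a surjection
\[(\chi',\chi''):\fa=L^{\oplus4}\longrightarrow\SO^{\oplus2}.\]
Let $A'$ and $A''$ be two copies of $A$, and set
\[\fn=(A'\oplus A''\oplus Q)\otimes L,\qquad V=\fa\oplus\fn\cong L^{\oplus n}.\]

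We define an $\SO_X$-linear bracket on $V$. The summand $\fa$ is abelian, and it acts on the three summands of $\fn$ with weights $\chi'$, $\chi''$ and $\chi'+\chi''$. Up to skew-symmetry, the only nonzero bracket in $\fn$ is
\[[a'\otimes l',a''\otimes l'']=a'a''\otimes l'l''\ \in\ Q\otimes L.\]
The Jacobi identity holds because $\fn$ is two-step nilpotent and $\fa$ acts by commuting derivations. With zero anchor, this is a Lie algebroid $\SL$. A flat $\SL$-connection on $E$ is an $\SO_X$-linear Lie algebra map $\rho:V\to\End(E)$.

Given $d$ prime to $3$, write $D=D_1+D_2$ with $d=3e-\deg D_1-\ell$ for some integer $e$. To a point
\[([y],E_0,\chi)\in Z\times\Pic^e(X)\times H^0(\fa^*)\]
we attach the bundle $E=E_0\oplus E_1\oplus E_2$, where $E_1=E_0(-D_1)$ and $E_2=E_0(-D)$. The action $\rho$ is as follows.
\begin{itemize}
\item $\fa$ acts on $E_0,E_1,E_2$ with weights $\chi$, $\chi+\chi'$ and $\chi+\chi'+\chi''$.
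\item $a'\otimes l$ acts as $y(a')l:E_0\to E_1$.
\item $a''\otimes l$ acts as $y(a'')l:E_1\to E_2$.
\item $q\otimes l$ acts as $-q(y)l:E_0\to E_2$.
\end{itemize}
This is a Lie algebra map. Its only nonzero proper invariant subbundles are $E_2$ and $E_1\oplus E_2$, and both have smaller slope than $E$. So $(E,\rho)$ is stable. Twisting $E_i$ by $\SO_Z(i)$ makes the construction work in families, and we obtain a morphism
\[\iota:Z\times\Pic^e(X)\times H^0(\fa^*)\longrightarrow\SM_\SL(3,d).\]

\subsection{Universality and failure of invariance}

\begin{theorem}\label{thm:universal}
The morphism $\iota$ is an open and closed immersion.
\end{theorem}

\begin{proof}
The weights and weight spaces of $\fa$ recover $\chi$ and $E_0$, and then the action of $A'$ recovers $[y]$. So $\iota$ is injective on closed points. Its composite with the map $\rho\mapsto\tr\rho|_\fa$ is $3\chi+2\chi'+\chi''$, which is proper. So $\iota$ is proper.

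It remains to show that $\iota$ is \'etale. At a stable point, the moduli space pro-represents the deformation functor \cite{Si94}. So we must show that every deformation $(\SE,\rho)$ of a point in the image, over an Artin local ring $R$, comes from a unique $R$-point of the source.

Locally on $X$ there is a section of $\fa$ on which $\chi'=\chi''=1$. Modulo the maximal ideal of $R$, its eigenvalues differ by units. So it splits $\SE$ into line bundles $\SE_i$ lifting the $E_i$. Since $\fa$ is abelian, this splitting is $\fa$-invariant and independent of the section. It is therefore global, with weights $\chi_i\in H^0(\fa^*)\otimes R$.

Let $v$ be a local section of $\fn$ of weight $\omega$. The component $\SE_j\to\SE_i$ of $\rho(v)$ is killed by all values of $\chi_i-\chi_j-\omega$. Except in the three cases that occur in the construction, this difference reduces to a nonzero integer combination of $\chi'$ and $\chi''$. It then takes a unit value, and the component vanishes. So $\rho|_\fn$ is given by three sections
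\begin{gather*}
y'\in A^*\otimes\Hom(\SE_0\otimes L,\SE_1),\qquad y''\in A^*\otimes\Hom(\SE_1\otimes L,\SE_2),\\
z\in Q^*\otimes\Hom(\SE_0\otimes L,\SE_2).
\end{gather*}
Their reductions vanish exactly on $D_2$, on $D_1$, and nowhere. As $y'$ and $y''$ have an invertible coordinate outside $D$, we get $\chi_1=\chi_0+\chi'$ and $\chi_2=\chi_1+\chi''$.

If $s_D$ is the equation of $D$, the remaining bracket relation reads
\begin{equation}\label{eq:bracket}
y'\otimes y''=-s_D\,z.
\end{equation}
Near $D_2$ the section $y''$ has an invertible coordinate, so $y'$ is divisible by the equation of $D_2$. The quotient lies in $A^*\otimes\Hom(\SE_0(-D_1),\SE_1)$, and it reduces to a nonzero constant vector. One of its coordinates is therefore an isomorphism $\SE_0(-D_1)\cong\SE_1$. Using it, the quotient becomes a unimodular vector $\bar y'\in A^*\otimes R$. In the same way $\SE_2\cong\SE_1(-D_2)$, and $y''$ gives a unimodular vector $\bar y''$.

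Equation \eqref{eq:bracket} now determines $z$, and it says that $\bar y'\otimes\bar y''$ lies in $Q^*\otimes R$. Equivalently, $\bar y''$ is a unit multiple of $\bar y'$, and $[\bar y']$ satisfies the equations in $I$. So the deformation comes from the $R$-point $([\bar y'],\SE_0,\chi_0)$, and it determines that point.
\end{proof}

Thus, even for polystable $V$ of arbitrarily negative slope, $\SM_\SL(3,d)$ and $\SM^{\Hod}_\SL(3,d)$ can have every singularity type of complex schemes, up to smooth factors. The next corollary completes the proof of Theorem \ref{thm:universal-intro}.

\begin{corollary}\label{cor:higher}
The spaces $\SM_\SL(3,d)$ and $\SM^{\Dol}_{V^*}(3,d)$ are not homotopy equivalent. They have different $E$-polynomials, and hence different motivic classes.
\end{corollary}

\begin{proof}
Stable bundles with $\rho=0$ lie outside the image of $\iota$, so $\SM_\SL(3,d)$ is disconnected. The Dolbeault space is connected by Lemma \ref{lem:connected}.

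Let $\overline Y$ be the closure of $\lambda^{-1}(\CC^*)\cong\SM_\SL(3,d)\times\CC^*$ in $\SM^{\Hod}_\SL(3,d)$. Since limits exist, every component of $\overline Y$ meets $\lambda=0$. So $\dim\overline Y_0=\dim\SM_\SL(3,d)$.

The trace of a flat $\SL$-connection vanishes on $[\fa,\fn]=\fn$. The trace therefore maps $\overline Y_0$ into the proper subspace $H^0(\fa^*)$ of $H^0(V^*)$. But $\SM^{\Dol}_{V^*}(3,d)$ is the product of its traceless part with $H^0(V^*)$. Hence
\[\dim\SM_\SL(3,d)<\dim\SM^{\Dol}_{V^*}(3,d).\]
The degree of the $E$-polynomial is twice the dimension, so the two $E$-polynomials differ.
\end{proof}

\end{document}
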